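\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Hn}{\mathcal{H}_0}
\newcommand{\sF}{\mathscr{F}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}}

\title{\bfseries Global Convergence of the Projection--Adaptation\\
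Algorithm for Principal Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Principal manifolds are computed by the projection--adaptation (PA) algorithm, which alternates nearest-point projection with spline smoothing on a Riemannian template. Meng and Perez proved that it converges if it starts in an invariant region containing a single orbit of fixed points and if the limiting projections are unique. We remove both assumptions for finite samples. On every closed template of dimension one or three, and on every closed real-analytic surface, the iterates converge in the $H^2$ norm to a fixed point, for all data, initializations and ways of breaking ties. For such templates with boundary, this holds exactly when only constants are unpenalized, and on an interval it holds once some iterate fits better than a constant. For curves and surfaces we deduce that the global minimizers have a basin of attraction, and we show that this can fail in dimension three. Finally, we show that unconditional convergence is false for general compactly supported distributions.
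\end{abstract}

\section{Introduction}

High-dimensional observations often concentrate near a curve or a surface. \textit{Principal manifold estimation} fits such an object by penalized least squares. In the formulation of \citet{MP}, one fixes a compact Riemannian manifold $\M$ of dimension $d\le3$, the \textit{template}, and minimizes
\begin{equation}\label{eq:loss}
\cL(f)=\E\min_{p\in\M}|X-f(p)|^2+\lambda\|\nabla^2f\|_{L^2(\M)}^2
\end{equation}
over maps $f:\M\to\R^D$. The computation uses the \textit{projection--adaptation (PA) algorithm}. Its P-step assigns to each observation a \textit{projection index}, that is, a point $p$ attaining the minimum in \eqref{eq:loss}. Its A-step fits a smoothing spline with these indices as predictors. Neither step increases the loss, but this alone does not make the fitted manifolds converge. This article studies when they do.

\subsection{Overview of Existing Convergence Results}

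The alternating scheme goes back to the principal curves of \citet{HS}, and \citet{BR} already noted that it lacked a convergence proof. The penalized version studied here was outlined by \citet{Smola} and developed by \citet{ME}.

To our knowledge, the strongest convergence result for its iterates is Theorem~3.4 of \citet{MP}. It gives uniform convergence to a minimizer, modulo isometries of $\M$, under two hypotheses. Their Assumption~3 requires a closed invariant region in which every fixed point is an isometric reparameterization of one global minimizer, and the algorithm must start in that region. Their Assumption~4 requires each point in the support of the data to have a unique projection index for each accumulation point of the iterates. Both concern the behavior of the algorithm itself and are hard to verify from the data.

For other descent methods, convergence of the whole sequence is usually derived from the Kurdyka--\L ojasiewicz inequality \citep{Kurdyka,AMA,ABRS}. The closest application is that of \citet{PCP} to Lloyd's algorithm for subanalytic densities. These results do not apply directly to PA. The P-step has no proximal term and may be multivalued, and projection indices may collide. Moreover, near the diagonal the spline kernel behaves like $r^2\log r$ when $d=2$ and like $-r$ when $d=3$, so the fitted maps do not have Lipschitz gradients.

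\subsection{Contributions}

\subsubsection{Convergence from Every Initialization}
Our main result, Theorem~\ref{thm:main}, concerns the algorithm as it is run in practice, on a finite sample. It makes no assumption on the data, the initialization or the projections. The maps themselves converge, without passing to a quotient, and they do so in $H^2$. Together with Theorem~\ref{thm:curves}, it covers every template topology in dimensions one to three. For curves we also obtain a polynomial rate.

\subsubsection{Basins of Attraction}
For $d\le2$, Theorem~\ref{thm:basin} shows that every initialization with nearly minimal loss leads to a global minimizer. The basin of attraction is thus proved to exist, with no uniqueness assumption. For $d=3$ we give an example in which no basin exists.

\subsubsection{Nonconvergence at the Population Level}
Theorem~\ref{thm:counter} constructs a compactly supported distribution whose fitted curves do not converge, even as sets. Hence the restriction to finite samples cannot simply be dropped.

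\subsubsection{Notation and Paper Organization}
We fix $\lambda>0$. The Euclidean, supremum and $H^2$ norms are $|\cdot|$, $\|\cdot\|_\infty$ and $\|\cdot\|$. Positive constants $c,C$ may change from line to line. Section~\ref{sec:prelim} contains preliminaries, Section~\ref{sec:pop} treats general distributions, and Section~\ref{sec:emp} treats finite samples. Section~\ref{sec:concl} states what remains open. All proofs are in Appendix~\ref{app}.

\section{Mathematical Preliminaries}\label{sec:prelim}

\subsection{Templates and Sobolev Spaces}

A template is a compact, connected, smooth Riemannian manifold $\M$ of dimension $d\in\{1,2,3\}$ whose boundary is empty or smooth.

\begin{definition}
A template is \textit{admissible} if $d\in\{1,3\}$, or if $d=2$ and $\M$ is a domain with empty or real-analytic boundary in a real-analytic Riemannian surface.
\end{definition}

Write $\cE(f,h)=\int_\M\langle\nabla^2f,\nabla^2h\rangle\,d\mathrm{vol}$ and $\|f\|^2=\|f\|_{L^2}^2+\cE(f,f)$. This norm is equivalent to the usual $H^2$ norm, and $H^2(\M)$ embeds compactly in $C(\M)$ \citep[Section~2.2]{MP}. We also have
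\begin{equation}\label{eq:mod}
|f(p)-f(q)|^2\le C\|f\|^2\,\Omega(\dist(p,q)),\qquad
\Omega(s)=\begin{cases}s^2,&d=1,\\ s^2\log(e+1/s),&d=2,\\ s,&d=3.\end{cases}
\end{equation}
After localizing and extending to $\R^d$, this follows from Fourier inversion, the Cauchy--Schwarz inequality and $\int\min(s^2|\xi|^2,4)(1+|\xi|^2)^{-2}d\xi\le C\Omega(s)$.

The space $\Hn=\{u\in H^2(\M;\R):\nabla^2u=0\}$ is finite-dimensional. A nonconstant element has a nowhere vanishing parallel gradient, which lies in the kernel of the Ricci tensor. Thus $\Hn$ consists of the constants if $\M$ is closed, or if its Ricci tensor is nondegenerate at one point.

Let $\Pi$ be the $L^2$ projection onto $\Hn$. Define $R_q\in H^2(\M;\R)$ by
\[
\Pi R_q=0,\qquad \cE(R_q,v)=v(q)-(\Pi v)(q)\quad\text{for all }v\in H^2(\M;\R).
\]
The \textit{reproducing kernel} $R(p,q)=R_q(p)=\cE(R_p,R_q)$ is symmetric and continuous.

\subsection{Definable Functions}

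For $d=1$ we parameterize $\M$ by arc length, and \textit{definable} means semialgebraic. For $d=2$ we fix a real-analytic embedding into a Euclidean space \citep{Grauert}, and \textit{definable} refers to the o-minimal structure $\R_{\mathrm{an},\exp}$ generated by the restricted analytic functions and the exponential.

We use the following standard facts \citep{DM}. Definability is preserved by algebraic operations, composition, closures, differentiation and infima over definable sets. A definable subset of $\R$ is a finite union of points and intervals. A definable family of nonempty sets has a definable selection. A definable function of $t>0$ is $C^1$ and monotone for small $t$, and it has a Puiseux expansion if it is semialgebraic.

\begin{lemma}\label{lem:kernel}
If $\M$ is admissible and $d\le2$, then $R$ and the elements of $\Hn$ are definable.
\end{lemma}

The proof uses the classical complex-variable constructions of fundamental solutions \citep{Vekua} and of reflections \citep{Lewy}. Related definability results for the planar Laplacian are due to \citet{Kaiser}.

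\section{The Projection--Adaptation Algorithm}\label{sec:pop}

Let $X$ have a distribution $\PP$ supported in $\{|x|\le\Upsilon\}$, and let $\sF=\{f\in H^2(\M;\R^D):\|f\|_\infty\le\Upsilon\}$. For a probability measure $\Gamma$ on $\supp\PP\times\M$, put
\[
Q(f,\Gamma)=\int|x-f(p)|^2\,d\Gamma(x,p)+\lambda\cE(f,f).
\]
Given $f^n$, the algorithm of \citet{MP} chooses a measurable projection index $\pi_n(x)\in\argmin_p|x-f^n(p)|$. It then takes $f^{n+1}\in\argmin_{f\in\sF}Q(f,\Gamma_n)$, where $\Gamma_n$ is the law of $(X,\pi_n(X))$. The following holds without further assumptions.

\begin{proposition}\label{prop:pop}
The sequence $(f^n)$ is relatively compact in $H^2$. Each accumulation point $f$ satisfies $\cL(f)=\lim_n\cL(f^n)$. It minimizes $Q(\cdot,\Gamma)$ over $\sF$ for some $\Gamma$ with first marginal $\PP$, under which $p\in\argmin_q|x-f(q)|$ almost surely.
\end{proposition}

If the projection index for $f$ is almost surely unique, this says that $f$ is a fixed point. Consequently, Theorem~3.4 of \citet{MP} holds with the $H^2$ norm in place of the supremum norm, and its Assumption~4 is needed only almost everywhere. Almost sure uniqueness of the projections does not by itself give convergence.

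\begin{theorem}\label{thm:counter}
Let $\M=[0,1]$. For each $\lambda>0$ there are a compactly supported distribution on $\R^4$ and an initialization such that the curves $f^n([0,1])$ do not converge in Hausdorff distance. All iterates and accumulation points are embeddings with almost surely unique projection indices. Every A-step has a unique solution, which is also the unique solution over all of $H^2$.
\end{theorem}

The proof makes PA simulate a gradient method on the sphere. It then uses a spiral potential of the kind known from nonconvergent gradient flows \citep[see][]{AMA}.

\section{Empirical Version}\label{sec:emp}

Fix arbitrary points $X_1,\dots,X_N\in\R^D$. For $m=(m_1,\dots,m_N)\in\M^N$, let
\[
Q(f,m)=\frac1N\sum_{i=1}^N|X_i-f(m_i)|^2+\lambda\cE(f,f),\qquad \cL_N(f)=\min_{m}Q(f,m).
\]
A \textit{PA sequence} starts from any $f^0\in H^2(\M;\R^D)$ and satisfies
\begin{equation}\label{eq:PA}
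m^{n+1}\in\argmin_{m\in\M^N}Q(f^n,m),\qquad f^{n+1}\in\argmin_{f\in H^2}Q(f,m^{n+1}),
\end{equation}
with ties broken arbitrarily at each step. This is the update implemented by \citet[Section~4.2]{MP}. When $\Hn$ consists of the constants, it agrees with the update over $\sF$ for all large $\Upsilon$, by Lemma~\ref{lem:spline}. We call $f$ a \textit{fixed point} if $f^n\equiv f$ is a PA sequence.

\subsection{Convergence from Every Initialization}

\begin{theorem}\label{thm:main}
For an admissible template, the following are equivalent.
\begin{enumerate}
\item[(i)] The space $\Hn$ consists of the constants.
\item[(ii)] For every finite sample, every PA sequence converges in $H^2$ to a fixed point.
\end{enumerate}
In particular, (ii) holds on every closed admissible template.
\end{theorem}

Every compact connected manifold of dimension at most three, except the interval, carries a metric to which the theorem applies. A closed surface has a metric of constant curvature. A surface with boundary is obtained by removing small geodesic discs from a closed analytic surface that is not flat. In dimension three, any metric that is round on a small ball will do.

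The next theorem handles the interval. Let $\sigma^2=N^{-1}\sum_i|X_i-\bar X|^2$ be the loss of the best constant map, where $\bar X$ is the sample mean.

\begin{theorem}\label{thm:curves}
Let $(f^n)$ be a PA sequence on a circle, or a PA sequence on an interval with $\cL_N(f^n)<\sigma^2$ for some $n$. Then there are a fixed point $f^\infty$ and an $\alpha>0$ such that
\[
\sum_n\|f^{n+1}-f^n\|<\infty\qquad\text{and}\qquad\|f^n-f^\infty\|=O(n^{-\alpha}).
\]
On the interval, $\liminf_n(\max_im_i^n-\min_im_i^n)>0$.
\end{theorem}

The last assertion shows that the design condition $\tau_*>0$, which \citet[Section~4.2]{MP} assume, holds on the interval from some iteration onward.

The idea behind the proofs is that moving an isolated index with nonzero residual by a distance $s$ lowers the loss by at least a multiple of $\Omega(s)$. For $d=3$ this amount is linear in $s$, so the index travels only a finite distance, as in systems with dry friction \citep{MR}. No analyticity is needed there. For $d\le2$ we use an inequality of Kurdyka--\L ojasiewicz type. When $d=2$ it loses a logarithm, which we recover by averaging over dyadic frequency bands. Collisions and vanishing residuals are handled by noting that, locally, the total residual of a cluster of indices lies close to a finite set.

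\begin{remark}\label{rem:flat}
Flat domains violate (i). On any admissible template, the proof still gives convergence under two conditions. The indices must eventually stay in one of the sets $\cK$ in \eqref{eq:K}. Also, for some accumulation point $m^*$, no nonzero element of $\Hn$ may vanish on the support of the residual measure $\mu_{m^*}$ in \eqref{eq:EL}.
\end{remark}

\subsection{Convergence to a Global Minimizer}

The limit need not minimize $\cL_N$, since the constant map $\bar X$ is always a fixed point. Whether a good initialization suffices depends on the dimension.

\begin{theorem}\label{thm:basin}
\begin{enumerate}
\item[(i)] Let $\M$ be admissible with $d\le2$. Suppose that $\Hn$ consists of the constants, or that $\M$ is an interval and $\sigma>0$. Then there is an $\varepsilon>0$, depending on $\M$, $\lambda$ and the sample, such that every PA sequence with $\cL_N(f^0)<\min\cL_N+\varepsilon$ converges to a global minimizer.
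\item[(ii)] Let $\M=\R^3/\mathbb Z^3$, and let the sample be $\{v,-v\}$ with $|v|=1$. Then every global minimizer is an $H^2$ limit of nonminimizing fixed points at which both steps have unique solutions.
\end{enumerate}
\end{theorem}

In case (ii), no neighborhood of a minimizer satisfies Assumption~3 of \citet{MP}, yet every PA sequence converges.

\section{Conclusion and Future Research}\label{sec:concl}

Unconditional convergence of PA holds for finite samples on the templates of Theorem~\ref{thm:main}, and fails for general distributions. Three questions remain open. First, we do not know whether analyticity can be dropped when $d=2$; it enters only through the proof of Lemma~\ref{lem:gain}. Second, we do not know whether the condition on the residual measure in Remark~\ref{rem:flat} is needed. Third, the population algorithm may converge for subanalytic densities, as Lloyd's algorithm does in the setting of \citet{PCP}.

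\appendix
\section{Mathematical Proofs}\label{app}

\subsection{Proofs of the Results in Section~\ref{sec:prelim}}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:kernel}}]
For $d=1$, rescale to length one. On the circle, $R(p,q)$ is a multiple of the fourth Bernoulli polynomial evaluated at $|p-q|$. On the interval, it is obtained by applying $1-\Pi$ in both variables to $\int_0^1(p-s)_+(q-s)_+\,ds$ \citep[see][]{Wahba}. Both kernels are piecewise polynomial. From now on let $d=2$, and extend $\cE$ bilinearly to complex functions.

\step{Step 1: Analytic regularity.} We use the regularity theorem for coercive problems with analytic coefficients and boundary \citep[Chapter~6]{Morrey}, in this form. If $u\in H^2$ satisfies
\begin{equation}\label{eq:weak}
\cE(u,v)=\int Fv\,d\mathrm{vol}
\end{equation}
for all $v$ supported in a relatively open set $O\subseteq\M$, and $F$ is analytic on $O$, then $u$ is analytic on $O$, including at points of $\partial\M$. In particular, the elements of $\Hn$ are analytic, hence definable, and $R_q$ is analytic away from $q$.

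If $u\in H^2$ depends holomorphically on parameters and $F$ is jointly analytic, then $u$ is jointly analytic. To see this, fix $p_0\in O$. The pairs $(u,F)$ that satisfy \eqref{eq:weak} on a fixed small neighborhood of $p_0$, with $F$ bounded and holomorphic on a fixed complex neighborhood, form a Banach space. By elliptic estimates, each functional $\partial^\alpha u(p_0)$ is continuous on it. The closed symmetric convex sets $\{|\partial^\alpha u(p_0)|\le k^{|\alpha|+1}\alpha!\text{ for all }\alpha\}$, $k\in\mathbb N$, cover this space. By Baire's theorem one of them contains a ball about zero. So the Taylor series at $p_0$ converges on a fixed neighborhood, locally uniformly in the parameters.

\step{Step 2: Local form.} Fix $q_0\in\M$. Choose an analytic isothermal coordinate $z=x+iy$ centered at $q_0$, with $\M=\{y\ge0\}$ locally if $q_0\in\partial\M$. Write the metric as $e^{2\varphi}|dz|^2$, and let $T=\partial^2-2\varphi_z\partial$. For $v$ supported in the chart,
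\[
\cE(u,v)=\int4e^{-2\varphi}\big(Tu\,\bar Tv+\bar Tu\,Tv+2\,\partial\bar\partial u\,\partial\bar\partial v\big)\,dx\,dy .
\]
For smooth $u$, integration by parts gives
\begin{equation}\label{eq:green}
\cE(u,v)=\int16e^{-2\varphi}(Lu)v\,dx\,dy+\int_{\partial\M}e^{-2\varphi}\big((B_3u)v-(B_2u)v_y\big)\,dx .
\end{equation}
Here $L=\sum_{j,k\le2}\partial^j\bar\partial^k\circ b_{jk}$ with $b_{22}=1$. The operators $B_2$ and $B_3$ have principal parts $\partial_y^2$ and $\partial_y^3+2\partial_x^2\partial_y$. All coefficients are analytic.

Let $w$ be an interior point near $0$. We regard analytic functions of $(z,w)$ as holomorphic functions of $(z,\zeta,w,\omega)$ evaluated at $\zeta=\bar z$, $\omega=\bar w$.

\step{Step 3: The interior singularity.} Put $t=z-w$ and $\tau=\zeta-\omega$, and let $I_t,I_\tau$ denote integration from $0$. Then $L=\partial_t^2\partial_\tau^2S$, where $S=\sum_{j,k\le2}I_t^{2-j}I_\tau^{2-k}b_{jk}$. On bounded holomorphic functions on a small polydisc, $S-1$ has norm less than one. So $V=S^{-1}(t\tau)$ is holomorphic, and $V=t\tau+O((|t|+|\tau|)^3)$.

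For holomorphic $P$, we have $I_t(P\log t)=(I_tP)\log t-I_t(t^{-1}I_tP)$. Hence $S(V\log t)-t\tau\log t$ is holomorphic, and so is $L(V\log t)$. The same holds for $L(V\log\tau)$. Set
\[
E_w^0=\frac{e^{2\varphi(w)}}{16\pi}\,V\log|z-w|^2 .
\]
We have $\partial^2\bar\partial^2(|t|^2\log|t|^2)=\pi\delta_0$, and all other terms of $LE_w^0$ are locally integrable. Therefore $16e^{-2\varphi}LE_w^0-\delta_w$ is jointly analytic in $(z,w)$. If $q_0$ is an interior point, put $E_w=E_w^0$.

\step{Step 4: The boundary correction.} Let $q_0\in\partial\M$, so that $\operatorname{Im}w>0$. Near $y=0$ we have $\log|z-w|^2=\log(\zeta-\omega)+\log(z-w)$ with principal branches. Split $E_w^0=E^++E^-$ accordingly. We claim that there are $P_1,P_2$, holomorphic near the origin, such that
\begin{equation}\label{eq:refl}
U^+=P_1\log(z-\omega)+(z-\omega)^{-3}P_2
\end{equation}
satisfies $LU^+=0$, and $B_jU^+=B_jE^+$ on $z=\zeta$ for $j=2,3$.

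Now let $t=(z-\omega)/\epsilon$ and $\tau=(\zeta-\omega)/\epsilon$. The boundary is $t=\tau$, and after rescaling $\partial_x=\partial_t+\partial_\tau$ and $\partial_y=i(\partial_t-\partial_\tau)$. Let $\mathcal W$ be the Banach algebra of series $\sum c_{kl}t^k\tau^l$ with norm $\sum2^l|c_{kl}|$. Let $\cB=\mathcal W\log t\oplus t^{-3}\mathcal W$, and let $\cB'$ be the subspace of its elements that do not depend on $\tau$. The following operators are bounded on $\cB$, as one checks on monomials: multiplication by elements of $\mathcal W$, the termwise antiderivative $I$ in $t$, the integral $JF=\int_t^\tau F(t,s)\,ds$, and each trace $F\mapsto(\partial_\tau^kF)(t,t)$. With their natural norms, let
\[
\mathcal X=\{U:\partial_t^j\partial_\tau^kU\in\cB\text{ for }j,k\le2\},\qquad
\mathcal D=\{(F,g_2,g_3):F\in\cB,\ g_2,g_2',g_3\in\cB'\}.
\]
Put $\mathcal AU=(\epsilon^4LU,\ \epsilon^2B_2U|_{t=\tau},\ \epsilon^3B_3U|_{t=\tau})$, and let $\mathcal A_0$ consist of the three principal parts. Then $\mathcal A-\mathcal A_0:\mathcal X\to\mathcal D$ has norm $O(\epsilon)$, uniformly for $\omega$ near $0$.

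We construct a bounded right inverse $\mathcal R:\mathcal D\to\mathcal X$ of $\mathcal A_0$. Given $(F,g_2,g_3)$, let $\Psi=I^2F$ and $U_1=J^2\Psi$, so that $\partial_t^2\partial_\tau^2U_1=F$. The identity $\partial_tJ\Psi=J\Psi_t-\Psi(t,t)$ shows that $U_1$ is bounded in $\mathcal X$. The traces of its derivatives of order at most three are linear combinations of the traces of $\Psi,\Psi_t,\Psi_\tau$. Subtracting $U_1$, we may therefore assume $F=0$. Take $U=A_0(t)+yA_1(t)$ with $y=(t-\tau)/(2i)$. The boundary conditions hold if
\[
-A_0''+2iA_1'=g_2,\qquad iA_0''-A_1'=Ig_3 .
\]
This system has determinant $3$. It gives $A_0''$ and $A_1'$ in $\cB'$, with derivatives in $\cB'$. Applying $I$ yields $U\in\mathcal X$ with the required bound.

For small $\epsilon$, the operator $\mathcal R(1+(\mathcal A-\mathcal A_0)\mathcal R)^{-1}$ is a right inverse of $\mathcal A$ and is holomorphic in $\omega$. The triple $(0,\epsilon^2B_2E^+|_{t=\tau},\epsilon^3B_3E^+|_{t=\tau})$ lies in $\mathcal D$ and is holomorphic in $(w,\omega)$. This proves the claim.

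Construct $U^-$ from $E^-$ by exchanging the roles of $(z,w)$ and $(\zeta,\omega)$. Since $\operatorname{Im}(z-\bar w)>0$ for $y\ge0$, both corrections are smooth there. Put $E_w=E_w^0-U^+-U^-$.

\step{Step 5: The remainder.} In both cases $E_w(z)$ is definable near $(0,0)$. By \eqref{eq:green}, $\cE(E_w,v)=v(w)+\int F_wv\,d\mathrm{vol}$ for $v$ supported in a fixed neighborhood of $q_0$, with $F_w(z)$ jointly analytic.

Fix $p_0\in\M$. Choose a cutoff $\chi$ supported in that neighborhood, equal to $1$ near $q_0$, and equal to $0$ near $p_0$ if $p_0\ne q_0$. Choose a cutoff $\chi_1$ equal to $1$ near $q_0$, with $\chi=1$ near its support. For $w$ near $0$, the function $u_w=R_w-\chi E_w$ satisfies
\[
\cE(u_w,v)=-(\Pi v)(w)-\int F_w\chi_1v\,d\mathrm{vol}-\cE\big(\chi E_w,(1-\chi_1)v\big).
\]
The last term involves only points $z$ away from $0$. So the right side extends holomorphically to all $(w,\omega)$ near $0$, as a functional of $v\in H^2$.

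Choose finitely many points $p_j\notin\supp\chi$ such that no nonzero element of $\Hn$ vanishes at all of them. The values $u_w(p_j)=R_{p_j}(w)$ also extend holomorphically. The form $\cE(u,v)+\sum_ju(p_j)v(p_j)$ is coercive, so $u_w$ extends holomorphically with values in $H^2$. Near $p_0$ it satisfies \eqref{eq:weak} with a jointly analytic right side, and this identity persists under analytic continuation. By Step~1, $u_w(p)$ is jointly analytic near $(p_0,q_0)$.

By compactness, $R$ is definable on $\M\times\operatorname{int}\M$. Taking the closure of its graph completes the proof.
\end{proof}

\subsection{Proofs of the Results in Section~\ref{sec:pop}}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:pop}}]
We have $\cL(f^{n+1})\le Q(f^{n+1},\Gamma_n)\le Q(f^n,\Gamma_n)=\cL(f^n)$. So $\cL(f^n)$ decreases to a limit $\ell$, and $(f^n)$ is bounded in $H^2$. Every subsequence has a further subsequence along which $f^n\to f\in\sF$ weakly and uniformly, and $\Gamma_n\to\Gamma$ weakly. Passing to the limit in the fitting error gives
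\[
\int|x-f(p)|^2d\Gamma=\E\min_p|X-f(p)|^2 .
\]
Thus $\Gamma$ is concentrated on nearest points, and $Q(f,\Gamma)=\cL(f)$. For $h\in\sF$ we have $\ell\le Q(f^{n+1},\Gamma_n)\le Q(h,\Gamma_n)\to Q(h,\Gamma)$. Weak lower semicontinuity gives $\cL(f)\le\ell$. Hence $\cL(f)=\ell$ and $f$ minimizes $Q(\cdot,\Gamma)$. It follows that $\cE(f^n,f^n)\to\cE(f,f)$, so the convergence is strong.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:counter}}]
\step{Step 1: Reduction to the sphere.} Let $a=1/(1+192\lambda)$ and $\epsilon^2=a(1-a)$. Let $\Theta$ have a positive even density on $\mathbb S^2$, to be chosen below. Let $X=(\epsilon\Theta,1)$ or $X=(0,-1)$, each with probability $1/2$. For $p\in[0,1]$ and $v\in\R^3$ with $0<|v|\le\epsilon$, put
\[
s=|2p-1|,\qquad k(p)=a(-1+3s^2-s^3),\qquad f_v(p)=\big((2p-1)v,\ k(p)\big).
\]
Each $f_v$ is an embedding and lies in $\sF$, because $\Upsilon^2\ge1+\epsilon^2$.

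The point $(0,-1)$ has the unique projection index $1/2$. Next consider $(y,1)$ with $\langle y,v\rangle\ne0$. Since $a-k(p)=a(1-s)(2+2s-s^2)\ge2a(1-s)$, its squared distance to $f_v(p)$ exceeds its squared distance to the nearer endpoint by at least
\[
2(1-a)(a-k(p))-(1-s^2)|v|^2\ge2\epsilon^2(1-s).
\]
So its projection index is $1$ if $\langle y,v\rangle>0$, and $0$ if $\langle y,v\rangle<0$.

The indices $0,\frac12,1$ thus have probabilities $\frac14,\frac12,\frac14$. The corresponding conditional means of $X$ are $(-v',1)$, $(0,-1)$ and $(v',1)$, where
\[
v'=\epsilon\,\E[\Theta\operatorname{sign}\langle\Theta,v\rangle]=\epsilon\nabla H(v),\qquad H(v)=\E|\langle\Theta,v\rangle| .
\]
In the first three coordinates, $(2p-1)v'$ interpolates these means with zero penalty. In the fourth, the minimizer is a symmetric natural cubic spline whose residuals have mean zero. It therefore equals $b(-1+3s^2-s^3)$ for some $b$. Its cost $(1-b)^2+192\lambda b^2$ is least at $b=a$. So PA maps $f_v$ to $f_{v'}$, and $\epsilon\min_{\mathbb S^2}H\le|v'|\le\epsilon$. With $\nabla_S$ the spherical gradient, the directions $u_n=v_n/|v_n|$ satisfy
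\begin{equation}\label{eq:sphere}
u_{n+1}=\frac{u_n+\nabla_S\log H(u_n)}{|u_n+\nabla_S\log H(u_n)|}.
\end{equation}
The image of $f_v$ determines $\{v,-v\}$, and $\langle u_n,u_{n+1}\rangle>0$. Hence, if the images converge, so does $(u_n)$.

\step{Step 2: Choice of the density.} Let $z$ and $\vartheta$ be height and longitude on $\mathbb S^2$. Let $\chi$ be smooth with values in $[0,1]$, equal to $1$ for $z\le1/2$ and to $0$ near $z=1$. For $z>0$ put
\[
W=1/z+2\chi(z)\sin(1/z-\vartheta),\qquad\psi=-e^{-W}.
\]
Extend $\psi$ evenly, with value $0$ on the equator. Then $\psi$ is smooth, and $\nabla_S\psi=0$ on the equator. If $W>4$ then $z<1/2$, where $\partial W/\partial(1/z)+\partial W/\partial\vartheta=1$. So $\psi$ has no critical point in $\{z>0,\ W>4\}$.

Every smooth even function on $\mathbb S^2$ has the form $u\mapsto\int|\langle\theta,u\rangle|g(\theta)\,d\theta$ with $g$ continuous and even \citep[Section~3.5]{Schneider}. Take such a $g$ for $\psi$. For small $\delta>0$, give $\Theta$ the density proportional to $(2\pi)^{-1}+\delta g$. Then $H$ is proportional to $1+\delta\psi$ on the sphere.

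\step{Step 3: Nonconvergence.} Choose $u_0$ with $z>0$ and $W>4$. By \eqref{eq:sphere}, the geodesic arc from $u_n$ to $u_{n+1}$ starts in the direction $\nabla_S\psi(u_n)$ and has length at most $2\delta|\nabla_S\psi(u_n)|$. For small $\delta$, the derivative of $\psi$ along this arc is at least $|\nabla_S\psi(u_n)|/2$. By induction, these arcs form a path that stays in $\{z>0,\ W>4\}$ and along which $W$ increases.

Suppose $(u_n)$ converges. Its limit is a critical point of $\psi$, so it lies on the equator. Along the path we then have $1/z\to\infty$ and $\vartheta\to\vartheta_\infty$. For each large integer $j$, the quantity $1/z$ takes the value $\vartheta_\infty+\pi/2+2\pi j$, and later the value $\vartheta_\infty+3\pi/2+2\pi j$. Between these two times $W$ changes by $\pi-4+o(1)<0$, a contradiction.
\end{proof}

\subsection{Proofs of the Results in Section~\ref{sec:emp}}

For $\tau>0$, consider the compact set
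\begin{equation}\label{eq:K}
\cK=\Big\{m\in\M^N:\ \sum_iu(m_i)^2\ge\tau\|u\|_{L^2}^2\text{ for all }u\in\Hn\Big\}.
\end{equation}
If $\Hn$ consists of the constants, we take $\tau$ so small that $\cK=\M^N$. Put
\[
G(m)=\inf_fQ(f,m),\qquad\|h\|_m^2=\frac1N\sum_i|h(m_i)|^2+\lambda\cE(h,h).
\]

\begin{lemma}\label{lem:spline}
For $m\in\cK$ we have $\|h\|\le C\|h\|_m$, and $Q(\cdot,m)$ has a unique minimizer $f_m$. It is bounded in $H^2$, depends continuously on $m$, and satisfies
\begin{gather}
\lambda\cE(f_m,h)=\langle\mu_m,h\rangle\ \text{ for all }h,\qquad\text{where }\mu_m=\frac1N\sum_i\big(X_i-f_m(m_i)\big)\delta_{m_i},\label{eq:EL}\\
Q(f,m)=G(m)+\|f-f_m\|_m^2 .\label{eq:pyth}
\end{gather}
The gain of the P-step, $\gamma(m)=G(m)-\cL_N(f_m)\ge0$, satisfies
\begin{equation}\label{eq:prox}
\gamma(m)\ge G(m)-Q(f_m,m')\ge G(m)-G(m')-C\,\Omega(\dist(m,m'))\qquad(m,m'\in\cK).
\end{equation}
The same constants work if $\lambda$ is increased.
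\end{lemma}

\begin{proof}
Suppose $\|h_k\|=1$ and $\|h_k\|_{m^k}\to0$ with $m^k\in\cK$. By the compact embedding, a subsequence converges in $H^2$ to a nonzero element of $\Hn^D$ that vanishes at all entries of some $m\in\cK$. This is impossible, which proves the first bound. So $Q(\cdot,m)$ is a coercive quadratic functional, and \eqref{eq:EL} and \eqref{eq:pyth} follow. Taking $f=0$ in \eqref{eq:pyth} gives $\|f_m\|\le C\max_i|X_i|$.

Let $h=f_{m'}-f_m$ and $F_i=\langle X_i-f_m,h\rangle$. Subtracting the two equations \eqref{eq:EL} and using \eqref{eq:mod}, we get
\[
\|h\|_{m'}^2=\frac1N\sum_i\big(F_i(m_i')-F_i(m_i)\big)\le C\|h\|_{m'}\,\Omega(\dist(m,m'))^{1/2}.
\]
This gives continuity and, with \eqref{eq:pyth}, proves \eqref{eq:prox}. The constants depend on $\lambda$ only through the bound $\|h\|\le C\|h\|_m$.
\end{proof}

Consider a PA sequence with $m^n\in\cK$, so that $f^n=f_{m^n}$. Since $\cL_N(f^n)=Q(f^n,m^{n+1})$, identity \eqref{eq:pyth} gives
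\begin{equation}\label{eq:descent}
\Delta_n:=G(m^n)-G(m^{n+1})=\gamma(m^n)+\|f^{n+1}-f^n\|_{m^{n+1}}^2 .
\end{equation}
Thus $G(m^n)$ decreases to a limit $\ell$, and $\|f^{n+1}-f^n\|\le C\sqrt{\Delta_n}\to0$. By continuity, every accumulation point $m$ of $(m^n)$ satisfies
\begin{equation}\label{eq:limit}
G(m)=\cL_N(f_m)=\ell,
\end{equation}
so $f_m$ is a fixed point. Write $t_n=G(m^n)-\ell$. If some $t_n$ vanishes, then $(f^n)$ is eventually constant. We therefore assume $t_n>0$ throughout.

The next lemma follows a definable curve of worst points, a device from the theory of the Kurdyka--\L ojasiewicz inequality \citep{Kurdyka,BDLM}. Let $\Lambda(t)=1$ if $d=1$, and $\Lambda(t)=\log(1/t)$ if $d=2$.

\begin{lemma}\label{lem:gain}
Let $\M$ be admissible with $d\le2$, and let $\ell\in\R$. There are $c,\bar t>0$ and a positive, nonincreasing, integrable function $\kappa$ on $(0,\bar t)$ such that
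\begin{equation}\label{eq:gain}
\gamma(m)\ge\frac{c}{\kappa(t/2)^2\Lambda(t)}\qquad\text{whenever }m\in\cK\text{ and }t=G(m)-\ell\in(0,\bar t).
\end{equation}
For $d=1$ one can take $\kappa(t)=t^{-\theta}$ with $\theta\in(1/2,1)$.
\end{lemma}

\begin{proof}
Let $(\phi_r)$ be a basis of $\Hn$. By \eqref{eq:EL}, $f_m=\sum_rc_r\phi_r+\sum_i\alpha_iR_{m_i}$, where the coefficients are determined by $N\lambda\alpha_i=X_i-f_m(m_i)$ and $\sum_i\alpha_i\phi_r(m_i)=0$. Also $\cE(f_m,f_m)=\sum_{i,j}\langle\alpha_i,\alpha_j\rangle R(m_i,m_j)$. By Lemma~\ref{lem:kernel}, $G$ and $\gamma$ are definable.

The compact sets $\{m\in\cK:G(m)=\ell+t\}$ are either empty for all small $t>0$, in which case there is nothing to prove, or nonempty for all small $t>0$. In the latter case, choose a definable curve $m(t)$ of minimizers of $\gamma$ on these sets. For small $t$, its coordinates are bounded, monotone and $C^1$, and the absolute values of their derivatives are monotone. Hence its speed is at most some nonincreasing integrable $\kappa(t)$, and we may require $\kappa(t)\ge t^{-1/2}$. For $d=1$, the Puiseux expansion allows $\kappa(t)=t^{-\theta}$. For small $t$ we also have $t\kappa(t)\le\int_0^t\kappa\le1$.

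Write $\kappa=\kappa(t/2)$, and let $a=c_1/(\kappa^2\Lambda(t))$ with $0<c_1\le1$. For small $t$ we have $a\le t/2$ and $a\kappa\ge t^2$, so $\Omega(a\kappa)\le3a^2\kappa^2\Lambda(t)=3c_1a$. Applying \eqref{eq:prox} to $m(t)$ and $m(t-a)$ gives
\[
\gamma(m(t))\ge a-C\Omega(a\kappa)\ge a/2,
\]
provided $c_1$ is small enough.
\end{proof}

Along a PA sequence, \eqref{eq:descent} and \eqref{eq:gain} give, for large $n$,
\begin{equation}\label{eq:sum}
\sum_{j\ge n}\sqrt{\frac{\Delta_j}{\Lambda(t_j)}}
=\sum_{j\ge n}\frac{\Delta_j}{\sqrt{\Delta_j\Lambda(t_j)}}
\le C\sum_{j\ge n}\kappa(t_j/2)(t_j-t_{j+1})\le C\int_0^{t_n}\kappa(t/2)\,dt .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:curves}}]
Suppose first that $m^n$ eventually lies in some $\cK$, as is always the case on a circle. By \eqref{eq:sum}, $\sum_{j\ge n}\|f^{j+1}-f^j\|\le Ct_n^{1-\theta}$. Moreover, $\Delta_n\ge ct_n^{2\theta}$ implies
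\[
t_{n+1}^{1-2\theta}-t_n^{1-2\theta}\ge(2\theta-1)t_n^{-2\theta}\Delta_n\ge c .
\]
So $t_n=O(n^{-1/(2\theta-1)})$, which gives the rate. The limit is a fixed point by \eqref{eq:limit}.

Now let $\M=[0,1]$, and put $\rho(m)=\max_im_i-\min_im_i$. Each set $\{\rho\ge\rho_0\}$ with $\rho_0>0$ lies in some $\cK$. It thus remains to bound $\rho(m^n)$ from below. For large $n$ we have $\cL_N(f^n)\le G(m^n)\le\sigma_1^2$ for some $\sigma_1<\sigma$. Since $G=\sigma^2$ on $\{\rho=0\}$, it follows that $\rho(m^n)>0$ and that \eqref{eq:descent} holds.

\step{Step 1: Inequality \eqref{eq:gain} holds on all of $\{\rho>0\}$.} Write $m_i=\min_jm_j+\rho u_i$, so that $\rho(u)=1$. The spline $f_m$ is affine on either side of the range of the indices. Rescaling this range gives $G(m)=\widetilde G(u,\rho)$, where $\widetilde G(u,\rho)$ is $G(u)$ computed with $\lambda\rho^{-3}\ge\lambda$ in place of $\lambda$. In particular, $\widetilde G$ is nonincreasing in $\rho$. By \eqref{eq:prox} for the rescaled problem,
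\begin{equation}\label{eq:prox2}
\gamma(m)\ge\widetilde G(u,\rho)-\widetilde G(u',\rho)-C|u-u'|^2\qquad\text{whenever }\rho(u')=1,
\end{equation}
with $C$ independent of $\rho$.

Choose a semialgebraic curve $m(t)\in\{\rho>0,\ G=\ell+t\}$ on which $\gamma$ is within $t^2$ of its infimum over that set. It suffices to show that $\gamma(m(t))\ge ct^{2\theta}$ for some $\theta\in(1/2,1)$. Let $u(t)$ and $\rho(t)$ correspond to $m(t)$. If $\rho(t)$ is bounded below as $t\downarrow0$, the proof of Lemma~\ref{lem:gain} applies. Otherwise $\rho(t)$ is increasing for small $t$, so
\[
\widetilde G\big(u(t-a),\rho(t)\big)\le\widetilde G\big(u(t-a),\rho(t-a)\big)=\ell+t-a .
\]
The speed of $u(t)$ is at most $t^{-\theta}$ for some $\theta\in(1/2,1)$. Thus \eqref{eq:prox2} gives $\gamma(m(t))\ge a-Ca^2t^{-2\theta}$ for $0<a\le t/2$. Taking $a$ to be a small multiple of $t^{2\theta}$ proves the claim. As in \eqref{eq:sum}, it follows that $\sum_n\sqrt{\Delta_n}<\infty$.

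\step{Step 2: The indices do not collapse.} Let $b_n=\|(f^n)'\|_\infty$. Comparing with the constant $f^n(m_1^{n+1})$, the triangle inequality gives $\sigma\le\sigma_1+b_n\rho(m^{n+1})$. For any $h$, the difference quotient between the extreme indices differs from $h'$ by at most $\|h''\|_{L^1}$, so $\|h'\|_\infty\le C\|h\|_m/\rho(m)$. By \eqref{eq:descent},
\[
b_{n+1}\le b_n+\frac{C\sqrt{\Delta_n}}{\rho(m^{n+1})}\le b_n\Big(1+\frac{C\sqrt{\Delta_n}}{\sigma-\sigma_1}\Big).
\]
Hence $(b_n)$ is bounded, and $\rho(m^{n+1})\ge(\sigma-\sigma_1)/b_n$ is bounded below.
\end{proof}

The next three lemmas prepare for dimensions two and three. For an $\R^D$-valued measure $\nu$ on $\R^d$ and $s>0$, define the seminorm
\[
[\nu]_s=\Big(\int_{1\le s|\xi|<2}|\hat\nu(\xi)|^2|\xi|^{-4}\,d\xi\Big)^{1/2}.
\]

\begin{lemma}\label{lem:cluster}
Given $B,\beta>0$, there is a $c_0>0$ with the following property. Let $\nu=\sum_jb_j\delta_{x_j}$ have at most $2N$ terms, with $|b_j|\le B$, and suppose $[\nu]_s\le c_0s^{2-d/2}$. Then the terms can be divided into groups, each of diameter at most $s$ and with total mass of norm at most $\beta$.
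\end{lemma}

\begin{proof}
By scaling, assume $s=1$. Suppose there are counterexamples $\nu^k$ with $[\nu^k]_1\to0$. Pass to a subsequence along which the number of terms is fixed, $b_j^k\to b_j$, and each difference $x_j^k-x_l^k$ converges or tends to infinity. Call $j$ and $l$ equivalent in the first case. For each class $A$, fix $j_A\in A$ and put $y_j=\lim_k(x_j^k-x_{j_A}^k)$ for $j\in A$. Expanding the square and applying the Riemann--Lebesgue lemma gives
\[
0=\lim_k[\nu^k]_1^2=\sum_A\Big[\sum_{j\in A}b_j\delta_{y_j}\Big]_1^2 .
\]
Each measure on the right has an analytic Fourier transform that vanishes on an open set, so it is zero. Now group $j$ with $l$ when $x_j^k-x_l^k\to0$. The diameters and total masses of these groups tend to zero, a contradiction.
\end{proof}

\begin{lemma}\label{lem:local}
Let $m^*\in\cK$, $f^*=f_{m^*}$ and $p\in\M$. There are a relatively open coordinate ball $B_p$ about $p$ that contains no $m_i^*\ne p$, a cutoff $\chi$ supported in the chart, and constants $\beta_p,c_0>0$ and $r\in(0,1]$ with the following properties. Put $\cK_p=\{m\in\cK:\|f_m-f^*\|_\infty\le\beta_p\}$. For a smooth $\phi$ supported in $B_p$, put
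\[
\Phi(m)=\frac1N\sum_i\big(X_i-f^*(p)\big)\phi(m_i).
\]
Then, for $m,m'\in\cK_p$ and $0<s\le r$, the measure $\nu=\chi(\mu_m-\mu_{m'})$ on $\R^d$ satisfies
\begin{gather}
\int_{|\xi|\ge1}|\hat\nu(\xi)|^2|\xi|^{-4}\,d\xi\le C\|f_m-f_{m'}\|^2,\label{eq:dual}\\
[\nu]_s\le c_0s^{2-d/2}\ \Longrightarrow\ |\Phi(m)-\Phi(m')|\le C_\phi s.\label{eq:block}
\end{gather}
\end{lemma}

\begin{proof}
Let $a_i=(X_i-f^*(p))/N$. There are finitely many sums $\sum_i\epsilon_ia_i$ with $\epsilon_i\in\{0,1,-1\}$. Choose $\beta=\beta_p$ so that each nonzero sum has norm greater than $5\beta$. Choose $r$ so small that the coordinate ball of radius $2r$ contains no $m_i^*\ne p$ and $|f^*-f^*(p)|\le\beta$ on it. Let $\chi=1$ on that ball, and let $B_p$ have radius $r$.

By \eqref{eq:EL}, $\langle\nu,h\rangle=\lambda\cE(f_m-f_{m'},\chi h)$ for all $h\in H^2(\R^d;\R^D)$. This bounds $\nu$ in $H^{-2}(\R^d)$ and proves \eqref{eq:dual}.

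For \eqref{eq:block}, apply Lemma~\ref{lem:cluster} with one term for each $m_i$ and each $m_i'$ in the chart. A group that meets $B_p$ lies in the ball of radius $2r$. In such a group, replace the mass at $m_i$ by $a_i$ and the mass at $m_i'$ by $-a_i$. Each mass changes by at most $2\beta/N$. The new total therefore has norm at most $5\beta$, and so it is zero. Hence the group contributes at most $C_\phi s$ to $\Phi(m)-\Phi(m')$. The other groups contribute nothing.
\end{proof}

When $d=3$, we may take any $s\le r$ with $s>C\|f_m-f_{m'}\|^2$ in \eqref{eq:block}. Thus, for $m,m'\in\cK_p$ with $\|f_m-f_{m'}\|$ small,
\begin{equation}\label{eq:friction}
|\Phi(m)-\Phi(m')|\le C_\phi\|f_m-f_{m'}\|^2 .
\end{equation}

\begin{lemma}\label{lem:freeze}
Let $\M$ be admissible with $d\in\{2,3\}$, and consider a PA sequence with $m^n\in\cK$. For $\Phi$ as in Lemma~\ref{lem:local}, there are numbers $\varepsilon_n\to0$ such that $|\Phi(m^n)-\Phi(m^{n'})|\le\varepsilon_n$ whenever $m^n,m^{n+1},\dots,m^{n'}\in\cK_p$.
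\end{lemma}

\begin{proof}
If $d=3$, summing \eqref{eq:friction} gives the bound $C\sum_{j\ge n}\Delta_j=Ct_n$ for large $n$.

Let $d=2$, and put $\nu_j=\chi(\mu_{m^{j+1}}-\mu_{m^j})$. Divide the late steps into the consecutive finite epochs
\[
I_k=\big\{j:2^{-2^{k+1}}<t_j\le2^{-2^k}\big\},\qquad\text{and let}\qquad S_k=\sum_{j\in I_k}\sqrt{\Delta_j/\log(1/t_j)} .
\]
By \eqref{eq:sum}, $\sum_kS_k<\infty$. Fix a large $k$, and consider the $J=2^{k-3}$ scales $s=2^{-i}$ with $J\le i<2J$. Their frequency bands are disjoint. By \eqref{eq:dual} and the Cauchy--Schwarz inequality, $\sum_s[\nu_j]_s\le C\sqrt{J\Delta_j}$. Since $\log(1/t_j)\le16J$ on $I_k$, one of these scales satisfies
\[
\sum_{j\in I_k}[\nu_j]_s\le CJ^{-1/2}\sum_{j\in I_k}\sqrt{\Delta_j}\le CS_k .
\]
For this $s$, each $j\in I_k$ has $[\nu_j]_s\le C\sqrt{t_j}\le Cs^2\le c_0s/2$. So the steps $j\in I_k$ with $n\le j<n'$ can be cut into at most $1+CS_k/s$ consecutive blocks, on each of which $\sum_j[\nu_j]_s\le c_0s$.

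By the triangle inequality, \eqref{eq:block} applies to the two ends of each block. Hence $\Phi$ changes by at most $Cs$ across a block, and by at most $C(2^{-2^{k-3}}+S_k)$ across all blocks of the epoch. These bounds are summable in $k$, and the tail of their series gives $\varepsilon_n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main} and Remark~\ref{rem:flat}}]
If (i) fails, take a nonconstant $u\in\Hn$ that vanishes somewhere, a unit vector $v$, and the sample $X_1=0$. Then $f^n=nuv$ is a divergent PA sequence.

Assume (i), or the conditions of Remark~\ref{rem:flat}. The case $d=1$ is covered by the first paragraph of the proof of Theorem~\ref{thm:curves}, so let $d\ge2$. Take a subsequence $m^{n_k}\to m^*$, with $m^*$ as in the remark if that is the hypothesis. Put $f^*=f_{m^*}$, and suppose that $f^n$ does not converge to $f^*$.

\step{Step 1: A second accumulation point.} Cover $\M$ by finitely many of the balls $B_p$ of Lemma~\ref{lem:local}, with centers $p\in\mathcal P$. Let $Z=\{m_1^*,\dots,m_N^*\}$. A point of $Z$ lies only in its own ball, so $Z\subseteq\mathcal P$. Choose $0<\epsilon<\limsup_n\|f^n-f^*\|$ so small that $\|h\|\le2\epsilon$ implies $\|h\|_\infty\le\min_{p\in\mathcal P}\beta_p$.

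Let $n_k'$ be the first $n>n_k$ with $\|f^n-f^*\|\ge\epsilon$. The steps tend to zero, so for large $k$ all of $m^{n_k},\dots,m^{n_k'}$ lie in every $\cK_p$, $p\in\mathcal P$. Along a further subsequence $m^{n_k'}\to m$, and $h=f_m-f^*$ has norm $\epsilon$.

By Lemma~\ref{lem:freeze}, $\Phi(m)=\Phi(m^*)$ for every $p\in\mathcal P$ and every $\phi$. Choosing $\phi$ to isolate one point gives
\begin{equation}\label{eq:balance}
\sum_{i:\,m_i=q}\big(X_i-f^*(p)\big)=\sum_{i:\,m_i^*=q}\big(X_i-f^*(p)\big)\qquad(p\in\mathcal P,\ q\in B_p).
\end{equation}

\step{Step 2: Comparison of losses.} For each $q\in\M$ choose $p(q)\in\mathcal P$ with $q\in B_{p(q)}$. Put
\[
\tilde m_i=p(m_i),\qquad e_i=f_m(m_i)-f^*(\tilde m_i),\qquad I=\{i:m_i\in Z\}.
\]
For $i\in I$ we have $\tilde m_i=m_i$ and $e_i=h(m_i)$. Taking $p=q\in Z$ in \eqref{eq:balance} gives
\begin{equation}\label{eq:same}
\frac1N\sum_{i\in I}\big(X_i-f^*(m_i)\big)\delta_{m_i}=\mu_{m^*}.
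\end{equation}
For $q\notin Z$, the right side of \eqref{eq:balance} vanishes, and $e_i$ is the same for all $i$ with $m_i=q$. Consequently, by \eqref{eq:EL},
\[
\frac1N\sum_{i=1}^N\big\langle X_i-f^*(\tilde m_i),e_i\big\rangle=\langle\mu_{m^*},h\rangle=\lambda\cE(f^*,h).
\]
So the cross terms cancel when we expand $Q(f_m,m)$, and
\[
Q(f_m,m)=Q(f^*,\tilde m)+\frac1N\sum_i|e_i|^2+\lambda\cE(h,h).
\]
By \eqref{eq:limit}, $Q(f_m,m)=\ell=\cL_N(f^*)\le Q(f^*,\tilde m)$. Hence $h\in\Hn^D$ and every $e_i$ is zero.

\step{Step 3: Conclusion.} By \eqref{eq:same}, $h$ vanishes on $\supp\mu_{m^*}$. Under the conditions of the remark, this gives $h=0$. Under (i), $h$ is constant, so $h=0$ unless $\mu_{m^*}=0$. In that last case $f^*$ is constant by \eqref{eq:EL}, and $h(m_1)=e_1=0$ again gives $h=0$. This contradicts $\|h\|=\epsilon$. Thus $f^n\to f^*$, which is a fixed point by \eqref{eq:limit}.
\end{proof}

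\begin{proof}[\textbf{Proof of Theorem~\ref{thm:basin}}]
(i) We have $\inf\cL_N=\inf G$. If $\Hn$ consists of the constants, this infimum is attained by compactness. On the interval it is attained on $\{\rho=1\}$, by the monotonicity of $\widetilde G$. It is smaller than $\sigma^2$ there, since a segment of the first principal axis does better than a constant.

Apply Lemma~\ref{lem:gain} with $\ell=\min\cL_N$, using on the interval its extension in Step~1 of the proof of Theorem~\ref{thm:curves}. It shows that no $m$ with $\gamma(m)=0$ has $G(m)\in(\ell,\ell+\bar t)$. Take $\varepsilon=\bar t$, reduced on the interval so that $\ell+\varepsilon\le\sigma^2$. By Theorems~\ref{thm:main} and~\ref{thm:curves} and by \eqref{eq:limit}, the sequence converges to some $f_m$ with $\gamma(m)=0$ and $G(m)\le\cL_N(f^0)<\ell+\varepsilon$. Hence $\cL_N(f_m)=\ell$.

(ii) Let $K(x)=\cE(R_x-R_0,R_x-R_0)=2R(0,0)-2R(x,0)$. This function is continuous, vanishes at $0$, and is positive and analytic elsewhere. So it is not constant on any open set. For $m_1\ne m_2$, the least penalty of a map with values $bv$ and $-bv$ at $m_1$ and $m_2$ is $4\lambda b^2/K(m_1-m_2)$. Adding $(1-b)^2$ and minimizing over $b$ gives
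\[
G(m)=\frac{4\lambda}{4\lambda+K(m_1-m_2)},\qquad\mu_m=\tfrac12G(m)\,v\,(\delta_{m_1}-\delta_{m_2}).
\]
These formulas also hold when $m_1=m_2$.

Every global minimizer is $f_{m^*}$ for a minimizer $m^*$ of $G$. Then $m_1^*\ne m_2^*$ and $\nabla G(m^*)=0$. Apply \eqref{eq:friction} at $p=m_1^*$ and $p=m_2^*$, with $\phi$ equal to a coordinate function near $p$. Both residuals are nonzero, so $\|f_m-f_{m'}\|_{m'}^2\ge c\dist(m,m')$ for $m,m'$ near $m^*$. Since $\nabla G(m^*)=0$, there is an open neighborhood $O$ of $m^*$ such that
\[
Q(f_m,m')-G(m)=G(m')-G(m)+\|f_m-f_{m'}\|_{m'}^2>0
\]
for all distinct $m,m'\in O$. The same inequality holds for $m=m^*$ and $m'\notin O$, because $\mu_{m'}\ne\mu_{m^*}$. By compactness it persists for all $m'\notin O$ when $m$ is close enough to $m^*$.

For every such $m$, the unique P-step from $f_m$ returns $m$, so $f_m$ is a fixed point. Since $G$ is not constant near $m^*$, nonminimizing fixed points of this kind accumulate at $f_{m^*}$.
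\end{proof}

\end{document}
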